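# Sharp lower estimate of the Poincaré exponent of a conformal gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which Poincaré inequalities on an Ahlfors $Q$-regular Loewner space survive every quasisymmetric change to another $Q$-regular metric. We prove that no exponent $p<Q/n$ survives, where $n$ is either the Nagata dimension or the analytic dimension of the space. The bound is optimal for all $n$ and all $Q>n$: on the product of a Laakso space with $\mathbb R^{n-1}$, the surviving exponents are exactly $p\ge Q/n$.

## 1 Introduction

Since the work of Heinonen and Koskela [HK], quasiconformal analysis has been carried out on Ahlfors $Q$-regular spaces that support a $Q$-Poincaré inequality. These are called Loewner spaces. They include Carnot groups [J], boundaries of some hyperbolic buildings [BP], and the spaces of Laakso [L]. All of these examples support the much stronger $1$-Poincaré inequality in their usual metrics.

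In many applications, however, the metric is given only up to quasisymmetric equivalence. Tyson [T] proved that the Loewner property passes to every $Q$-regular metric in the equivalence class. Koskela and MacManus [KM] showed that an exponent below $Q$ remains below $Q$, although it may change. By the theorem of Keith and Zhong [KZ], each Loewner metric admits some exponent below $Q$, and Schioppa [Sc] constructed regular spaces with a prescribed range of exponents.

Euclidean space is far more stable. David and Semmes [DS] proved that every deformation of $\mathbb R^n$ by a strong $A_\infty$ weight supports the $1$-Poincaré inequality, and Semmes [S1] extended this to linearly locally contractible $n$-regular $n$-manifolds. For boundaries of hyperbolic groups, Bonk and Kleiner [BK2] proved that every regular metric attaining the conformal dimension is Loewner. One would like to know whether the exponent in their theorem can be lowered (cf. [BK2, Section 6]). This leads to the following questions.

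- Between the exponent $1$ of David and Semmes and the exponent $Q$ of Tyson, which exponents hold for all $Q$-regular metrics in a quasisymmetry class?
- Which dimension of the space governs the answer?

Let $p_*(X)$ be the infimum of these exponents. We prove that
$$p_*(X)\ge Q/n$$
if $X$ has Nagata dimension $n$ or a Cheeger chart of dimension $n$ (Theorem 4.2). We also prove that equality holds, and the infimum is attained, for products of a Laakso space with $\mathbb R^{n-1}$ (Theorem 4.5 and Corollary 4.6). Thus $Q/n$ is the best possible lower bound for every pair $(Q,n)$ with $Q>n$. For a Loewner boundary of a hyperbolic group, $n$ may be taken to be the topological dimension. We do not determine $p_*(X)$ for every space.

The lower estimate rests on a corrugation of level sets. With $n-1$ corrugations we lengthen all paths near the level sets of a function by a factor of order $N$, while its slope grows by a factor of order $N^{n-1}$. The metric can then be contracted there by a factor $1/N$ without creating shortcuts, and the $p$-energy is multiplied by a constant times $N^{np-Q}$.

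Some of the ideas have precedents. For $n=1$ the construction is related to the weights of Semmes [S2] that vanish on uniformly disconnected sets. Contracting a metric where curves are long is the principle of Keith and Laakso [KL]. Hino [H, Section 3] compares a dimension with a Sobolev exponent by composing Euclidean test functions with a map to $\mathbb R^n$, and our test functions are obtained in the same way. The upper estimate adapts the degree method of [DS, S1].

Section 2 collects definitions. Section 3 proves the lower estimate under an abstract flatness condition, granting one proposition. Section 4.1 verifies the condition and gives applications, and Section 4.2 treats products. The proposition is proved in Section 5.

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the points, scales and functions involved, and $a\asymp b$ if $a\lesssim b\lesssim a$. On $\mathbb R^n$, $|\cdot|$ is the maximum norm and $\|\cdot\|_1$ is its dual. We set $T(s)=\min\{\max\{s,0\},1\}$.

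## 2 Poincaré exponent and dimensions of Loewner spaces

Let $(X,d)$ be complete and Ahlfors $Q$-regular, with $Q>1$. That is, there is a Borel measure $\mu$ with $\mu(B(x,r))\asymp r^Q$ for $0<r\le\operatorname{diam}X$. Any two such measures are comparable. We write $\langle f\rangle_B$ for the mean of $f$ on $B$, and
$$\operatorname{Lip}f(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)}.$$

The space supports the *$p$-Poincaré inequality* if there are $C,\sigma\ge1$ such that
$$\big\langle |f-\langle f\rangle_B|\big\rangle_B\le Cr\,\langle g^p\rangle_{\sigma B}^{1/p}\tag{2.1}$$
for all balls $B$ of radius $r$, all continuous $f$, and all upper gradients $g$ of $f$. By [K, Theorem 2], it is equivalent to require (2.1) for Lipschitz $f$ and $g=\operatorname{Lip}f$.

We call $X$ *Loewner* if it supports the $Q$-Poincaré inequality. Such a space is proper and quasiconvex [HKST]. All notions below are bi-Lipschitz invariant, so we assume that Loewner spaces are geodesic.

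**Definition 2.1.** Let $\mathcal G(X)$ be the set of Ahlfors $Q$-regular metrics on $X$ that are quasisymmetrically equivalent to $d$. The *Poincaré exponent of the gauge* is
$$p_*(X)=\inf\{p\ge1\mid\text{every }\theta\in\mathcal G(X)\text{ supports the $p$-Poincaré inequality}\}.$$

If $X$ is Loewner, then $p_*(X)\le Q$ by [T].

A *weight* is a bounded positive Borel function $\omega$ on $X$. We set $d_\omega(x,y)=\inf\int_\gamma\omega\,ds$, where $\gamma$ ranges over rectifiable curves from $x$ to $y$.

We use two notions of dimension.

A *chart of dimension $n$* is a Borel set $A$ with $\mu(A)>0$ together with a Lipschitz map $U\colon X\to\mathbb R^n$ with the following property. For each Lipschitz $h$ and a.e. $x\in A$, there is a unique $a\in\mathbb R^n$ with $\operatorname{Lip}(h-a\cdot U)(x)=0$. By Cheeger's theorem [C], countably many charts cover a Loewner space up to a null set.

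The *Nagata dimension* is at most $n$ if there is $c>0$ with the following property [LS, Proposition 2.5]. For each $s>0$, the space is covered by $n+1$ families of sets of diameter at most $cs$, and distinct members of one family are at distance at least $s$.

## 3 Strategy for lower estimate of the Poincaré exponent

In this section $X$ is a geodesic $Q$-regular Loewner space. The following condition says that Lipschitz functions depend infinitesimally on $n$ coordinates, after a uniformly small perturbation.

**Definition 3.1.** A Borel set $A$ with $\mu(A)>0$ is *$n$-flat* if there is $L\ge1$ with the following property. Let $\Omega_0\Subset\Omega_1\Subset O$ be bounded open sets and let $\varepsilon>0$. Let $\mathcal H$ be a finite set of Lipschitz functions with $\operatorname{Lip}h\le1$ on $O$ for all $h\in\mathcal H$. Then there are a $1$-Lipschitz map $U\colon X\to\mathbb R^n$ and Lipschitz functions $\tilde h$, $h\in\mathcal H$, such that:

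- **(F1)** $|\tilde h-h|\le\varepsilon$ on $X$, $\tilde h=h$ outside $\Omega_1$, and $\operatorname{Lip}\tilde h\le L$ on $O$;
- **(F2)** for a.e. $x\in A\cap\Omega_0$, there is $a\in\mathbb R^n$ with $\|a\|_1\le L$ and $\operatorname{Lip}(\tilde h-a\cdot U)(x)=0$.

The next proposition describes one step of the construction. It is proved in Section 5.

**Proposition 3.2.** Let $A$ be $n$-flat and $1\le p<Q/n$. There are $\lambda\in(0,1)$ and $K,M\ge1$ with
$$\lambda^{Q-p}K^p\le\tfrac12\tag{3.1}$$
such that, for each bounded open set $O$ and each $\varepsilon>0$, there is a compact set $S\subset O$ with the following property.

Let $\omega$ be a weight with $\inf\omega>0$ and $\omega=1$ on $O$. Let $f$ be Lipschitz with $\operatorname{Lip}f\le1$ on $O$, and let $\eta>0$. Then there are an open set $O'\subset S$ and a Lipschitz function $f'$, equal to $f$ outside $S$, such that:

1. $\operatorname{Lip}f'\le K$ on $O$;
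2. $\mu(O'\setminus A)\le\varepsilon$ and $\int_{O\setminus O'}(\operatorname{Lip}f')^p\,d\mu\le K^p\big(\mu(O\setminus A)+3\varepsilon\big)$;
3. $d_{\omega'}\ge d_\omega-\eta$, where $\omega'=\lambda$ on $O'$, $\omega'=M$ on $S\setminus O'$, and $\omega'=\omega$ outside $S$.

Note that $S$ is fixed before $\eta$ is chosen. Our strategy is to repeat this step inside $O'$. By (3.1), each repetition halves the bound for the weighted energy. By (3), a sufficiently small $\eta$ protects the scales that have already been treated.

**Theorem 3.3.** Suppose that $X$ has an $n$-flat subset and $1\le p<Q/n$. Then there is a weight $\omega$ such that $d_\omega\in\mathcal G(X)$ and $(X,d_\omega)$ does not support the $p$-Poincaré inequality.

*Proof.* **Step 1: construction.** Let $A$ be $n$-flat. Choose density points $x_i$ of $A$ and radii $r_i\to0$, with $20r_i<\operatorname{diam}X$, such that the balls $B(x_i,10r_i)$ are pairwise disjoint and
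$$\mu(B(x_i,4r_i)\setminus A)\le\varepsilon_i:=r_i^Q/i.$$
Set
$$O_{i,0}=B(x_i,4r_i)\setminus\bar B(x_i,r_i),\qquad f_{i,0}=T\big(3-d(x_i,\cdot)/r_i\big).$$

We perform one step for each pair $(i,m)$ with $0\le m<i$, in lexicographic order. The steps are numbered $j=1,2,\dots$, and step $j$ changes a weight $\omega_{j-1}$ into $\omega_j$. We start from $\omega_0=1$. Before the step $(i,m)$, the following hold:
$$\omega_{j-1}=\lambda^m\ \text{ and }\ \operatorname{Lip}f_{i,m}\le K^m/r_i\ \text{ on }O_{i,m},\qquad\mu(O_{i,m}\setminus A)\le\varepsilon_i.$$
For this step, write $O_j=O_{i,m}$ and $c_j=\lambda^m$. Let $S_j$ be the compact set that Proposition 3.2 gives for $O_j$ and $\varepsilon_i$. With $s_0=\infty$, put
$$s_j=\min\{2^{-j},\,s_{j-1},\,\tfrac15\operatorname{dist}(S_j,X\setminus O_j)\},\qquad\eta_j=2^{-j-1}\lambda^js_j.$$
Apply the proposition to the weight $\omega_{j-1}/c_j$, the function $r_iK^{-m}f_{i,m}$ and the number $\eta_j/c_j$, and then undo the normalizations. This gives $O_{i,m+1}$, $f_{i,m+1}$ and $\omega_j$. The displayed conditions persist, and
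$$d_{\omega_j}\ge d_{\omega_{j-1}}-\eta_j.\tag{3.2}$$

The value at each point changes only finitely often, so $\omega=\lim\omega_j$ is a weight. By construction,
$$\lambda^j\le\omega_j\le M\ \text{ on }X,\qquad\omega_j\ge\lambda c_j\ \text{ and }\ \omega\le Mc_j\ \text{ on }O_j.\tag{3.3}$$

Let $f_i=f_{i,i}$. This function equals $1$ on $B(x_i,r_i)$ and $0$ outside $B(x_i,4r_i)$, and $\operatorname{Lip}f_i=0$ outside $O_{i,0}$. Later steps do not affect $\omega$ or $\operatorname{Lip}f_i$ on $O_{i,m}\setminus O_{i,m+1}$. Hence (3.1) and Proposition 3.2 (2) give
$$\int_{O_{i,m}\setminus O_{i,m+1}}(\operatorname{Lip}f_i)^p\omega^{Q-p}\,d\mu\le4M^{Q-p}K^p\,2^{-m}r_i^{-p}\varepsilon_i.$$
The same integral over $O_{i,i}$ is at most $2^{-i}r_i^{-p}\mu(O_{i,0})$. Therefore
$$r_i^{p-Q}\int_X(\operatorname{Lip}f_i)^p\omega^{Q-p}\,d\mu\lesssim i^{-1}+2^{-i}.\tag{3.4}$$

**Step 2: estimate of the metric.** Put $\theta=d_\omega$, $\omega^*(x,r)=\sup_{\bar B(x,r)}\omega$ and $\kappa=\lambda/(2M)$. We claim that, for $r=d(x,y)>0$,
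$$\kappa r\,\omega^*(x,2r)\le\theta(x,y)\le r\,\omega^*(x,r).\tag{3.5}$$
The upper bound follows by integrating along a geodesic.

For the lower bound, let $j\ge0$ be the largest index with $s_j\ge r$. Then
$$\sum_{l>j}\eta_l\le\tfrac12\lambda^jr\le\tfrac12d_{\omega_j}(x,y).$$
Dominated convergence along each curve and (3.2) yield
$$\theta(x,y)\ge\tfrac12d_{\omega_j}(x,y)\ge\tfrac r2\inf_B\omega_j,\qquad B=\bar B(x,2r).$$
If $B$ meets none of $S_1,\dots,S_j$, then $\omega_j=1$ and $\omega\le M$ on $B$. Otherwise, let $l\le j$ be the largest index for which $B$ meets $S_l$. Since $\operatorname{diam}B\le4s_l$, we have $B\subset O_l$. By (3.3), $\omega_j=\omega_l\ge\lambda c_l$ and $\omega\le Mc_l$ on $B$. In both cases (3.5) follows.

**Step 3: quasisymmetry and regularity.** By (3.5) and connectedness, $\omega^*(x,2r)\le\kappa^{-1}\omega^*(x,r)$ for all $x$ and $r$. Hence there is $\beta\ge0$ such that
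$$\frac{\theta(x,y)}{\theta(x,z)}\lesssim t\max\{1,t\}^\beta,\qquad t=\frac{d(x,y)}{d(x,z)}.$$
Thus $\theta$ is quasisymmetrically equivalent to $d$. In particular, it is complete.

Let $\nu=\omega^Q\mu$. We show that
$$\nu(B(x,r))\asymp\big(r\,\omega^*(x,r)\big)^Q,\qquad0<r\le\operatorname{diam}X.\tag{3.6}$$
The upper bound is clear. For the lower bound, let $r\le\frac12\operatorname{diam}X$ and consider $u=\theta(x,\cdot)$, which has upper gradient $\omega$. By (3.5),
$$u\le\tfrac14\kappa r\,\omega^*(x,r)\ \text{ on }B(x,\kappa r/4),\qquad u\ge\tfrac12\kappa r\,\omega^*(x,r)\ \text{ on }B(x,r)\setminus B(x,r/2).$$
Both sets have $\mu$-measure comparable to $r^Q$. The $Q$-Poincaré inequality for $d$ therefore gives $r\omega^*(x,r)\lesssim\nu(B(x,\sigma r))^{1/Q}$. The doubling property of $\omega^*$ now gives (3.6).

If $r=d(x,y)$ and $\tau=\theta(x,y)$, then (3.5) gives $\tau\asymp r\omega^*(x,r)$ and
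$$B(x,\kappa r)\subset B_\theta(x,\tau)\subset B(x,r/\kappa).$$
So $\nu(B_\theta(x,\tau))\asymp\tau^Q$, and $\theta\in\mathcal G(X)$.

**Step 4: failure of the inequality.** By (3.5), $\theta(x,y)\ge\kappa\,\omega(x)d(x,y)$. Since $\omega\ge\lambda^i$ on $B(x_i,4r_i)$, the function $f_i$ is $\theta$-Lipschitz, and
$$\operatorname{Lip}_\theta f_i\le(\kappa\omega)^{-1}\operatorname{Lip}f_i.$$
The ball $B_i=B_\theta(x_i,10Mr_i)$ contains $B(x_i,10r_i)$, and $\nu(B_i)\asymp r_i^Q$. We have $\omega=1$ on $B(x_i,r_i)$, where $f_i=1$, and on $B(x_i,10r_i)\setminus B(x_i,4r_i)$, where $f_i=0$. Thus the left side of (2.1), for $f_i$ and $B_i$ in $(X,\theta,\nu)$, is bounded away from zero. By (3.4), the right side tends to zero for every choice of $C$ and $\sigma$. ∎

**Remark 3.4.** By (3.6), the supremum of $\omega^Q$ on a ball is comparable to its mean. By (3.5) and (3.6), $\nu(B(x,d(x,y)))^{1/Q}\asymp\theta(x,y)$. So $\omega^Q$ is a bounded strong $A_\infty$ weight in the sense of [DS]. Since $r_i\to0$, the Poincaré inequality also fails when it is restricted to small balls.

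## 4 Estimation in terms of dimensions

### 4.1 Analytic dimension and Nagata dimension

**Lemma 4.1.** Let $X$ be a Loewner space.

1. Every chart of dimension $n$ contains an $n$-flat set.
2. If the Nagata dimension of $X$ is at most $n$, then $X$ is $n$-flat.

*Proof.* (1) Let $(A,U)$ be the chart, with $U$ scaled to be $1$-Lipschitz. The derivative of the zero function is unique, so $a\mapsto\operatorname{Lip}(a\cdot U)(x)$ is a norm for a.e. $x\in A$. On a Borel subset of positive measure, this norm is at least $\|a\|_1/L$ for some $L\ge1$. On that subset, (F1) and (F2) hold with $\tilde h=h$.

(2) Let $\Omega_0,\Omega_1,O,\mathcal H,\varepsilon$ be given. Take covering families $\mathcal B_0,\dots,\mathcal B_n$ at a scale $s$ that is small compared with $\operatorname{dist}(\Omega_1,X\setminus O)$. Put
$$\psi_B=(s/3-d(\cdot,B))_+,\qquad\varphi_B=\psi_B\Big/\sum_{B'}\psi_{B'},\qquad u_i=\sum_{B\in\mathcal B_i}\varphi_B.$$
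Then $\sum_{i=0}^nu_i=1$, and each $u_i$ is $C/s$-Lipschitz with $C=C(n)$. Let $U=(s/C)(u_1,\dots,u_n)$. Choose points $x_B\in B$ and set $\hat h=\sum_Bh(x_B)\varphi_B$.

Let $x\in\overline{\Omega_1}$. The ball $B(x,s/7)$ meets the support of at most one $\varphi_B$ from each family. On this ball we therefore have
$$\hat h=\sum_{i=0}^nh_iu_i,\qquad|h_i-h(x)|\le(c+1)s,$$
with constants $h_i$. So on this ball $\hat h$ is an affine function of $U$, whose linear part satisfies $\|a\|_1\le L_0:=2nC(c+1)$. Also $|\hat h(x)-h(x)|\le(c+1)s$.

Fix, independently of $s$, a Lipschitz function $\chi\colon X\to[0,1]$ that equals $1$ on $\Omega_0$ and $0$ outside $\Omega_1$. For small $s$, the functions $\tilde h=h+\chi(\hat h-h)$ satisfy (F1) and (F2) with $L=L_0+2$. ∎

Theorem 3.3 and Lemma 4.1 give our first main theorem.

**Theorem 4.2.** Let $X$ be a $Q$-regular Loewner space that has a chart of dimension $n$ or has Nagata dimension $n$. For every $1\le p<Q/n$, some metric in $\mathcal G(X)$ does not support the $p$-Poincaré inequality. In particular,
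$$Q/n\le p_*(X)\le Q.$$

When $n=1$, this gives $p_*(X)=Q$. This case includes the spaces of Kleiner and Schioppa [KS], which have analytic dimension one and arbitrary topological dimension.

**Corollary 4.3.** Let $Z$ be the boundary of a hyperbolic group. Suppose that $Z$ attains its Ahlfors regular conformal dimension $Q>1$, and let $n$ be its topological dimension. Then $p_*(Z)\ge Q/n$. Moreover, all $Q$-regular metrics in its gauge support the $1$-Poincaré inequality if and only if $Z$ is quasisymmetric to a round sphere.

*Proof.* Every such metric is Loewner by [BK2]. The Nagata dimension of $Z$ equals $n$ by [BL] and the quasisymmetric invariance of that dimension [LS]. So Theorem 4.2 applies.

Suppose that all the metrics support the $1$-Poincaré inequality. Then $Q\le n$, and hence $Q=n$. A compact $n$-regular space of topological dimension $n$ with a uniformly quasi-Möbius action that is cocompact on triples is quasisymmetric to the round $n$-sphere [BK1].

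Conversely, if $Z$ is quasisymmetric to the round $n$-sphere, then $Q=n$. Each of the metrics then makes $Z$ an $n$-regular, linearly locally contractible sphere. Such a space supports the $1$-Poincaré inequality by [S1]. ∎

**Corollary 4.4.** Consider a Carnot group of homogeneous dimension $Q$ whose first layer has dimension $n$. For every $1\le p<Q/n$, there is a bounded strong $A_\infty$ weight whose deformation of the group does not support the $p$-Poincaré inequality.

*Proof.* By Pansu's theorem [P], the projection to the first layer is a chart. Apply Lemma 4.1, Theorem 3.3 and Remark 3.4. ∎

### 4.2 Case of products with a Euclidean factor

The second main theorem is an extension of the David–Semmes theorem. It shows that $Q/n$ cannot be increased in Theorem 4.2.

**Theorem 4.5.** Let $Y$ be a complete, unbounded, Ahlfors $q$-regular space supporting the $1$-Poincaré inequality, where $q>1$. Let $n\ge1$, $X=Y\times\mathbb R^{n-1}$ and $Q=q+n-1$. Then every $\theta\in\mathcal G(X)$ supports the $(Q/n)$-Poincaré inequality.

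*Proof.* We may assume that $Y$ is geodesic. Let $m$ be its regular measure. Give $X$ the maximum metric $d$ and the product measure $\mu$. Balls without a subscript are $d$-balls.

Let $\nu$ be a regular measure for $\theta$, and put $p=Q/n>1$. Fix a $\theta$-Lipschitz function $f$ and let $g=\operatorname{Lip}_\theta f$. Let $\mathcal M$ be the maximal operator of $(X,\theta,\nu)$.

We prove the following estimate. If $x_i=(y_i,z_i)$, $i=1,2$, satisfy $R:=d_Y(y_1,y_2)\ge|z_1-z_2|$ and $R>0$, then
$$|f(x_1)-f(x_2)|\lesssim\theta(x_1,x_2)\sum_{i=1}^2\mathcal M\big(g^p\mathbf 1_{B(x_1,C_0R)}\big)(x_i)^{1/p},\tag{4.1}$$
where $C_0$ is a constant.

This suffices. Given $B_0=B((y_0,z_0),r)$, choose $y_0'$ with $d_Y(y_0,y_0')=4r$ and let $B_1=B((y_0',z_0),r)$. Then (4.1) applies to all pairs in $B_0\times B_1$. Average it with respect to $\nu\times\nu$. Since $p>1$, the weak type $(1,1)$ bound for $\mathcal M$ gives
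$$\big\langle|f-\langle f\rangle_{B_0}|\big\rangle_{B_0}\lesssim\operatorname{diam}_\theta(B_0)\,\langle g^p\rangle_{CB_0}^{1/p},$$
with means taken for $\nu$. By quasisymmetry, this is (2.1) for $\theta$.

To prove (4.1), we may assume that $f$ is constant near $x_1$ and near $x_2$. Indeed, we can truncate $f$ at levels slightly inside the interval between $f(x_1)$ and $f(x_2)$, which does not increase $g$, and then pass to the limit.

**Step 1: a double cone.** Define
$$\rho(y)=\min_id_Y(y,y_i),\qquad\zeta(y)=z_1+T\big(3d_Y(y,y_1)/R-1\big)(z_2-z_1).$$
Then $\zeta$ is $3$-Lipschitz and $\zeta(y_i)=z_i$. Where $\rho(y)>0$, put
$$h(y,z)=\frac{z-\zeta(y)}{\rho(y)},\qquad\mathcal C=\{|h|<3\}.$$
For $x=(y,z)\in\mathcal C$ we have
$$\rho(y)\le d(x,\{x_1,x_2\})\le6\rho(y),\qquad|h(x')-h(x)|\le\tfrac14\ \text{ if }d(x,x')\le\rho(y)/30.$$

Let $D(x)=\theta(x,\{x_1,x_2\})$. By quasisymmetry, there is $c\in(0,1/2)$ such that $\theta(x,x')\le cD(x)$ implies $d(x,x')\le\rho(y)/30$ for $x\in\mathcal C$. Take a Whitney partition of unity $\{\varphi_b\}$ on $X\setminus\{x_1,x_2\}$ for the metric $\theta$. We require that the support of each $\varphi_b$ have $\theta$-diameter at most $cD(x)$ for every $x$ in it. Choose a point $w_b$ in each support, and set $G=\sum_bh(w_b)\varphi_b$ on $\mathcal C$. Then
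$$|G-h|\le\tfrac14,\qquad|G(x)-G(x')|\lesssim\frac{\theta(x,x')}{D(x)}\ \text{ if }\theta(x,x')\le c'D(x),\tag{4.2}$$
for $x,x'\in\mathcal C$ and a constant $c'>0$.

The $1$-Poincaré inequality on $Y$ and the usual telescoping argument give a constant $\sigma_0$ such that
$$|F(y_1)-F(y_2)|\lesssim\int_{B_Y(y_1,\sigma_0R)}\operatorname{Lip}F\cdot\rho^{1-q}\,dm\tag{4.3}$$
for locally Lipschitz functions $F$ on $B_Y(y_1,\sigma_0R)$.

Choose $r_0<R/30$ such that $f$ is constant on each $B(x_i,15r_0)$. For $s\in I:=[-2,2]^{n-1}$, write $P(y,s)=(y,\zeta(y)+\rho(y)s)$. The set
$$\mathcal K=\{P(y,s)\mid y\in\bar B_Y(y_1,\sigma_0R),\ \rho(y)\ge r_0,\ s\in I\}$$
is a compact subset of $\mathcal C$.

**Step 2: regularization.** Let $\varepsilon>0$ be small, and let $\{\xi_a\}$ be a maximal $\varepsilon$-separated set for $d$. Take a partition of unity $\{\psi_a\}$ with $\psi_a$ supported in $B(\xi_a,2\varepsilon)$ and $d$-Lipschitz with constant $\lesssim1/\varepsilon$. Near $\mathcal K$, set
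$$f_\varepsilon=\sum_af(\xi_a)\psi_a,\qquad G_\varepsilon=\sum_aG(\xi_a)\psi_a.$$
For small $\varepsilon$, we have $|G_\varepsilon(P(y,s))-s|\le1/2$ whenever $P(y,s)\in\mathcal K$. Let
$$\delta_a=\operatorname{diam}_\theta B(\xi_a,4\varepsilon),\qquad\ell_a=\delta_a^{-1}\operatorname{osc}_{B(\xi_a,4\varepsilon)}f.$$
If $x\in\mathcal K\cap B(\xi_a,\varepsilon)$, then on $B(x,\varepsilon)$ the $d$-Lipschitz constants of $f_\varepsilon$ and $G_\varepsilon$ are bounded, respectively, by
$$L_f(x)=\frac{C\ell_a\delta_a}{\varepsilon},\qquad L_G(x)=\frac{C\delta_a}{\varepsilon D(\xi_a)}.$$
Here we used (4.2), and we assign one such index $a$ to each $x$ in a Borel manner.

**Step 3: the degree argument.** Fix a smooth function $\beta\ge0$ with integral one and support in $(-1,1)^{n-1}$. For $y\in B_Y(y_1,\sigma_0R)$ with $\rho(y)>r_0$, define
$$F(y)=\int_If_\varepsilon(P(y,s))\,\beta\big(G_\varepsilon(P(y,s))\big)\,\det\partial_s\big[G_\varepsilon(P(y,s))\big]\,ds.$$
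When $n=1$, this means $F=f_\varepsilon$.

The Lipschitz map $s\mapsto G_\varepsilon(P(y,s))$ is within $1/2$ of the identity, so it has degree one over the support of $\beta$. Hence $F(y)=f(x_i)$ if $r_0<d_Y(y,y_i)<2r_0$. We extend $F$ by this constant to $\bar B_Y(y_i,r_0)$.

For $y'$ close to $y$, join the maps $(f_\varepsilon,G_\varepsilon)\circ P(y,\cdot)$ and $(f_\varepsilon,G_\varepsilon)\circ P(y',\cdot)$ by the linear homotopy $H\colon[0,1]\times I\to\mathbb R\times\mathbb R^{n-1}$. Consider the form $\tau\,\beta(v)\,dv_1\wedge\dots\wedge dv_{n-1}$ in the coordinates $(\tau,v)$ of the target. Its pullback by $H$ vanishes near $[0,1]\times\partial I$. Stokes' theorem therefore gives
$$|F(y')-F(y)|\lesssim\int_{[0,1]\times I}|\det DH|\lesssim d_Y(y,y')\,\rho(y)^{n-1}\int_I(L_fL_G^{n-1})(P(y,s))\,ds.$$
In the last step we used that $P$ is $6$-Lipschitz in $y$ and $\rho(y)$-Lipschitz in $s$. Thus $F$ is locally Lipschitz.

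Insert this bound into (4.3) and change variables from $s$ to $z$. Since $1-q=n-Q$, we obtain
$$|f(x_1)-f(x_2)|\lesssim\sum_a\ell_a\delta_a^n\,\varepsilon^{Q-n}\,D(\xi_a)^{1-n}\,d(\xi_a,\{x_1,x_2\})^{n-Q}.\tag{4.4}$$
The sum runs over those $a$ for which $B(\xi_a,\varepsilon)$ meets $\mathcal K$.

**Step 4: summation.** Group the indices in (4.4) according to the point $x_i$ that is $d$-nearest to $\xi_a$ and the dyadic number $r$ with $r/2<d(\xi_a,x_i)\le r$. Only $r$ with $r_0\lesssim r\lesssim R$ occur. Within a group, quasisymmetry gives
$$D(\xi_a)\asymp D_{i,r}:=\operatorname{diam}_\theta B(x_i,r).$$
A group has $\lesssim(r/\varepsilon)^Q$ members. Since $np=Q$, Hölder's inequality yields
$$\sum_a\ell_a\delta_a^n\varepsilon^{Q-n}\lesssim r^{Q-n}\Big(\sum_a\ell_a^p\delta_a^Q\Big)^{1/p}.$$
So the group contributes at most a constant times
$$D_{i,r}\Big(D_{i,r}^{-Q}\sum_a\ell_a^p\delta_a^Q\Big)^{1/p}.$$

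The balls $B(\xi_a,\varepsilon/2)$ are disjoint and have $\nu$-measure comparable to $\delta_a^Q$. At each point $x$ of such a ball,
$$\ell_a\le2\sup_{0<d(x,x')<5\varepsilon}\frac{|f(x')-f(x)|}{\theta(x,x')}.$$
The supremum is bounded and decreases to $g(x)$ as $\varepsilon\to0$. There are only finitely many groups, so letting $\varepsilon\to0$ gives
$$|f(x_1)-f(x_2)|\lesssim\sum_{i=1}^2\ \sum_{r\lesssim R}D_{i,r}\Big(D_{i,r}^{-Q}\int_{B(x_i,2r)}g^p\,d\nu\Big)^{1/p}.$$
Because $X$ is connected, quasisymmetry implies that $D_{i,r}$ decays geometrically along dyadic $r$. Hence $\sum_rD_{i,r}\lesssim\theta(x_1,x_2)$, and (4.1) follows. ∎

**Corollary 4.6.** For every integer $n\ge1$ and every real $Q>n$, there is a $Q$-regular Loewner space $X$ of Nagata dimension $n$ with the following property. All metrics in $\mathcal G(X)$ support the $p$-Poincaré inequality if and only if $p\ge Q/n$.

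*Proof.* Let $q=Q-n+1$. Laakso [L] constructs a compact $q$-regular geodesic space that supports the $1$-Poincaré inequality. It has Nagata dimension one, because a slab of thickness $s$ for its height function splits into pieces of diameter $\lesssim s$ at mutual distances $\gtrsim s$.

Let $Y$ be a tangent cone of this space. Regularity, the Poincaré inequality [K] and the covers pass to the limit. The space $X=Y\times\mathbb R^{n-1}$ has Nagata dimension at most $n$ by [LS], and at least $n$ since it contains an $n$-cell. Theorem 4.5 shows that $X$ is Loewner and gives the "if" part. Theorem 4.2 gives the "only if" part. ∎

## 5 Proof of Proposition 3.2

### 5.1 Preliminaries

We first construct the corrugation in $\mathbb R^n$. Lengths are measured in the maximum norm, and $\delta=10^{-n-1}$.

**Lemma 5.1.** Let $N\ge2$ be an integer. There are an open set $Z\subset\mathbb R^n$ and a function $\Psi$ on $\mathbb R^n$ with the following properties.

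1. $|\Psi(y)-y_1|\le2$, and $\Psi$ is $2N^{n-1}/\delta$-Lipschitz.
2. $\Psi$ is constant near each point of $\mathbb R^n\setminus Z$.
3. Let $\gamma$ be a rectifiable curve whose endpoints are at distance at least $1$. Then either $\gamma$ has length at least $\delta N$, or it has a subarc of length at least $\delta/(2N^{n-1})$ outside $Z$.

*Proof.* Let $\phi(s)=\operatorname{dist}(s,2\mathbb Z)\in[0,1]$, and define
$$F_1(y)=y_1,\qquad F_j(y)=F_{j-1}(y)-10^{-j}\phi(N^{j-1}y_j)\quad(2\le j\le n).$$
The function $F_j$ is $2N^{j-1}$-Lipschitz. Put $F=F_n$ and $Z=\{\operatorname{dist}(F,\mathbb Z)<\delta\}$.

Let $H$ be the Lipschitz function on $\mathbb R$ with $H(0)=0$, with $H'(s)=1/\delta$ if $\operatorname{dist}(s,\mathbb Z)<\delta/2$, and with $H'(s)=0$ for a.e. other $s$. Then $|H(s)-s|\le1$, and $\Psi=H\circ F$ satisfies (1) and (2).

To prove (3), suppose first that $\operatorname{dist}(F,\mathbb Z)>2\delta$ at some point of $\gamma$. The ball of radius $\delta/(2N^{n-1})$ about this point misses $Z$, and $\gamma$ leaves this ball. This gives the second alternative.

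Otherwise $F$ oscillates by at most $4\delta$ on $\gamma$. Since $0\le F_j-F\le10^{-j}/9$, we have
$$\operatorname{osc}_\gamma F_j\le4\delta+10^{-j}/9<0.6\cdot10^{-j},\qquad1\le j\le n.$$
In particular, $\operatorname{osc}_\gamma y_1<1$. Hence some coordinate $y_j$ with $j\ge2$ changes by at least $1$.

There are then at least $N^{j-1}/2$ non-overlapping subarcs on which $N^{j-1}y_j$ passes from one integer to an adjacent one. On each of them, $\phi(N^{j-1}y_j)$ changes by $1$. Therefore $F_{j-1}=F_j+10^{-j}\phi(N^{j-1}y_j)$ changes by at least $0.4\cdot10^{-j}\ge4\delta$. Each subarc thus has length at least $2\delta/N^{j-2}$, and the total length is at least $\delta N$. ∎

### 5.2 Proof of Proposition 3.2

**Choice of constants.** Let $L$ be as in Definition 3.1 and put $\Lambda=2(Ln(n+1)+1)$. For a large integer $N$, set
$$\lambda=\frac{n\Lambda}{\delta N},\qquad M=\max\Big\{L,\frac{2n\Lambda N^{n-1}}{\delta}\Big\},\qquad K=L\Big(5+n+\frac{2nN^{n-1}}{\delta}\Big),\qquad R=\frac\Lambda\lambda.$$
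Then $\lambda^{Q-p}K^p=O(N^{np-Q})$. Since $p<Q/n$, we can fix $N$ so that $\lambda<1$ and (3.1) holds.

Let $Z$ and $\Psi$ be given by Lemma 5.1. Let $W=\lambda$ on $Z$ and $W=M$ on $\mathbb R^n\setminus Z$. By Lemma 5.1 (3),
$$\int_\gamma W\,ds\ge n\Lambda\tag{5.1}$$
for every rectifiable curve in $\mathbb R^n$ whose endpoints are at distance at least $1$.

Given $O$ and $\varepsilon$, choose open sets $\Omega_0\Subset\Omega_1\Subset O$ with $\mu(O\setminus\Omega_0)\le\varepsilon$. Let $S=\overline{\Omega_1}$.

**Choice of coordinates.** Now let $\omega$, $f$ and $\eta$ be given. Choose a finite subset of $S$ that is $\eta/4$-dense in $S$ for $d_\omega$. Let $\mathcal D$ consist of the functions $d_\omega(z,\cdot)$ with $z$ in this subset. They are Lipschitz, and their pointwise Lipschitz constants are at most $1$ on $O$. Apply Definition 3.1 to $\{f\}\cup\mathcal D$ with tolerance $\eta/8$. We obtain $U=(u_1,\dots,u_n)$, $\tilde f$, and $\tilde g$ for $g\in\mathcal D$.

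Take $\varepsilon'>0$ with $(\varepsilon')^p\mu(O)\le\varepsilon$. Take finitely many nonzero vectors $a_\alpha$ that form an $\varepsilon'$-net in $\{\|a\|_1\le L\}$ for the norm $\|\cdot\|_1$. By (F2), Egorov's theorem and inner regularity, there are disjoint compact sets $E_\alpha\subset A\cap\Omega_0$ and $r_0>0$ with the following properties, where $E=\bigcup_\alpha E_\alpha$:
$$\mu\big((A\cap\Omega_0)\setminus E\big)\le\varepsilon,\qquad\operatorname{Lip}(\tilde f-a_\alpha\cdot U)\le\varepsilon'\ \text{ on }E_\alpha,\tag{5.2}$$
$$|\tilde g(y)-\tilde g(x)|\le L|U(y)-U(x)|+\frac{d(x,y)}{R+1}\qquad(g\in\mathcal D,\ x\in E,\ d(x,y)\le r_0).\tag{5.3}$$
We discard the indices $\alpha$ for which $E_\alpha$ is empty.

Let $b_\alpha$ be a coordinate of $a_\alpha$ of largest absolute value, say the $i$-th one. Define
$$v_\alpha=a_\alpha\cdot U/b_\alpha,\qquad V_\alpha=\big(v_\alpha,(u_l)_{l\ne i}\big)\colon X\to\mathbb R^n.$$
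Then $V_\alpha$ is $n$-Lipschitz, $|b_\alpha|\le L$, and
$$|U(y)-U(x)|\le n|V_\alpha(y)-V_\alpha(x)|.\tag{5.4}$$

Choose $t>0$ so small that:

- $(R+1)t\le r_0$ and $\Lambda t\le\eta/4$;
- the closed $(R+2)t$-neighborhoods of the sets $E_\alpha$ are disjoint and contained in $\Omega_0$;
- $\mu(\{d(\cdot,E)<t\}\setminus E)\le\varepsilon$.

With $\chi_\alpha=T(2-2d(\cdot,E_\alpha)/t)$, define
$$O'=\bigcup_\alpha\{x\mid d(x,E_\alpha)<t,\ V_\alpha(x)/t\in Z\},$$
$$f'=\tilde f+\sum_\alpha\chi_\alpha b_\alpha\big(t\Psi(V_\alpha/t)-v_\alpha\big).$$
Then $O'$ is an open subset of $S$, and $f'=f$ outside $S$.

**Proof of (1) and (2).** The supports of the functions $\chi_\alpha$ are disjoint. Each $\chi_\alpha$ is $2/t$-Lipschitz, and $|t\Psi(V_\alpha/t)-v_\alpha|\le2t$. With (F1) and Lemma 5.1 (1), this gives $\operatorname{Lip}f'\le K$ on $O$.

The choice of $t$ gives $\mu(O'\setminus A)\le\varepsilon$. Near $E_\alpha$ we have
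$$f'=(\tilde f-a_\alpha\cdot U)+b_\alpha t\Psi(V_\alpha/t).$$
By Lemma 5.1 (2), the last term is constant near each point of $E_\alpha\setminus O'$. So (5.2) gives $\operatorname{Lip}f'\le\varepsilon'$ on $E\setminus O'$. Since $\mu(O\setminus E)\le\mu(O\setminus A)+2\varepsilon$, we conclude that
$$\int_{O\setminus O'}(\operatorname{Lip}f')^p\,d\mu\le K^p\big(\mu(O\setminus A)+2\varepsilon\big)+\varepsilon.$$
This proves (2).

**Proof of (3).** We first show that, for every $g\in\mathcal D$ and every rectifiable curve $\gamma$ from $x$ to $y$,
$$|\tilde g(y)-\tilde g(x)|\le\int_\gamma\omega'\,ds+\Lambda t.\tag{5.5}$$
Parametrize $\gamma$ by arc length, and cut it into consecutive arcs of two kinds.

*Arcs of the first kind.* From a point with $d(\cdot,E)>t$, follow $\gamma$ until $d(\cdot,E)=t$ or the curve ends. Such an arc avoids $O'$. At almost every time at which it is outside $S$, we have $|(\tilde g\circ\gamma)'|=|(g\circ\gamma)'|\le\omega=\omega'$. At almost every time at which it is in $S$, we have $|(\tilde g\circ\gamma)'|\le L\le M=\omega'$. Thus the change of $\tilde g$ along the arc is at most its $\omega'$-length.

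*Arcs of the second kind.* From a point $z$ with $d(z,E_\alpha)\le t$, follow $\gamma$ until $|V_\alpha-V_\alpha(z)|=t$, or $d(\cdot,z)=Rt$, or the curve ends. Choose $x_0\in E_\alpha$ with $d(x_0,z)\le t$. Every point $z'$ of the arc satisfies
$$d(z',x_0)\le(R+1)t,\qquad|V_\alpha(z')-V_\alpha(x_0)|\le(n+1)t.$$
By (5.3) and (5.4), $|\tilde g(z')-\tilde g(x_0)|\le(Ln(n+1)+1)t$. So $\tilde g$ changes by at most $\Lambda t$ along the arc.

The arc lies in $S$ and avoids the $t$-neighborhoods of the other sets $E_\beta$. Hence $\omega'\ge W(V_\alpha/t)\ge\lambda$ on it.

- If it stops because $|V_\alpha-V_\alpha(z)|=t$, apply (5.1) to its image under the $(n/t)$-Lipschitz map $V_\alpha/t$. Its $\omega'$-length is then at least $(t/n)\,n\Lambda=\Lambda t$.
- If it stops because $d(\cdot,z)=Rt$, its $\omega'$-length is at least $\lambda Rt=\Lambda t$.

In both cases the arc has length at least $t/n$, so the procedure terminates. On every arc except possibly the last, the change of $\tilde g$ is at most the $\omega'$-length. The last arc causes an error of at most $\Lambda t$. This proves (5.5).

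Finally, let $\gamma$ join arbitrary points $x$ and $y$. If it avoids $S$, then its $\omega'$-length equals its $\omega$-length. Otherwise, let $x'$ be its first point in $S$. Choose $g=d_\omega(z,\cdot)\in\mathcal D$ with $d_\omega(z,x')\le\eta/4$.

The part of $\gamma$ before $x'$ has $\omega'$-length at least $d_\omega(x,x')$. By (5.5) and (F1), the remaining part has $\omega'$-length at least
$$g(y)-g(x')-\eta/4-\Lambda t\ge d_\omega(x',y)-\eta.$$
Hence $d_{\omega'}(x,y)\ge d_\omega(x,y)-\eta$. ∎
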